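\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\diag}{diag}

\title{Characteristic polynomials in an external source\\
and at edge singularities, by counting degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Br\'ezin and Hikami expressed the average of $K$ characteristic polynomials
of a Gaussian Hermitian matrix, coupled to an arbitrary source, as a
$K$-fold integral. We prove their formula from the eigenvalue density of the
ensemble without source and a count of degrees. The proof needs no
Harish-Chandra--Itzykson--Zuber integral, Grassmann variables, orthogonal
polynomials or differential equations.

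The moments at the edge of the semi-circle and at the closure of a gap then
follow by dominated convergence in one variable. The formula for the Bessel
kernel reduces to a Cauchy determinant.
\end{abstract}

\section{Introduction}

The local statistics of a large Hermitian random matrix depend on the part
of the spectrum that one examines. They are governed by the sine kernel in
the bulk, and by the Airy or the Bessel kernel at an edge \cite{Mehta,TW}.
The moments of characteristic polynomials fall into the same classes. Keating
and Snaith \cite{KS} computed them for unitary matrices, as a model for the
Riemann zeta-function. For Hermitian matrices, Br\'ezin and Hikami found that
the $2K$-th moment in the bulk carries the constant \cite{BH1}
\begin{equation}
\gamma_K=\frac{\kappa_K^2}{\kappa_{2K}},\qquad
\kappa_K=\prod_{n=0}^{K-1}n!\,,
\end{equation}
and they turned to the edges in \cite{BH2}.

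The most general result of \cite{BH2} is exact at finite size. Let $N>0$, let
$A$ be a Hermitian $M\times M$ matrix, and let $X$ be a Hermitian $M\times M$
matrix with probability density proportional to
$\exp(-\frac N2\Tr X^2+N\Tr AX)$. Write
\begin{equation}
F_K(\la)=\av{\prod_{l=1}^K\det(\la_l-X)},\qquad
p(z)=\det(z-A),\qquad
\Delta(\la)=\prod_{k<l}(\la_l-\la_k).
\end{equation}
\emph{Then, for all $M,K\ge1$, every source $A$ and all
$\la\in\mathbb C^K$,}
\begin{equation}\label{main}
\Delta(\la)F_K(\la)=\Big(\frac N{2\pi}\Big)^{K/2}e^{\frac N2\sum\la_l^2}
\int_{\mathbb R^K}\Delta(ib)\prod_{l=1}^K
p(ib_l)\,e^{-\frac N2b_l^2-iN\la_lb_l}\,db_l .
\end{equation}
(The constant printed in \cite{BH2} is $(N/2\pi)^K$, because a Gaussian
normalization is dropped there.) The moments at a soft edge and at the closure
of a gap are limits of this formula.

Several proofs of (\ref{main}) are known; see \cite{Forrester} for a review
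of such dualities. The original one integrates over $U(M)$ with the
Harish-Chandra--Itzykson--Zuber formula \cite{HC,IZ}, introduces Hermite
polynomials, and passes through a Fourier transform and its inverse. A later
one \cite[Appendix B]{BH3} uses Grassmann variables and an auxiliary
$K\times K$ matrix. It gives a matrix integral, which is reduced to
(\ref{main}) by the same group integral over $U(K)$. Desrosiers
\cite{Desrosiers} transfers a Laplacian from the eigenvalues of $A$ to the
$\la$'s and applies the Dunkl transform, which covers all $\beta$-ensembles.
The diffusion method of Grela \cite{Grela} makes a similar transfer with
Grassmann variables.

The proof given in section 2 evaluates no group integral and computes no
Laplacian. It rests on the fact that $n$ distinct non-negative integers add
up to at least $\binom n2$. This shows that one polynomial is orthogonal to
all polynomials of lower degree, and the source is then introduced by a
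translation. The ingredients are classical. The merging of two Vandermonde
determinants is used in \cite{BH1,BH2}. The orthogonality argument is a
many-variable form of the one behind Heine's formula \cite[\S2.2]{Szego}, and
Rosengren \cite{Rosengren} used antisymmetric orthogonal polynomials for
ensembles without a source. The translation is a standard property of Wick
polynomials \cite[Ch.~3]{Janson}. We have not found these combined into a
proof of (\ref{main}).

The remaining sections derive the finite $N$, Airy, gap-closure and Bessel
formulae of \cite{BH2}. As in that paper, the Airy and gap-closure limits are
taken for the Gaussian measure, and the Bessel case starts from the kernel;
other potentials are not considered. The two limits are known for all $\beta$
from the asymptotics of Selberg-type integrals \cite{DL,FL}. Here each needs
one elementary inequality.

\section{External source}

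Completing the square gives $X=A+H$, where $H$ has density proportional to
$e^{-\frac N2\Tr H^2}$. We use one textbook fact \cite[\S2.5]{AGZ}: $H$ has
the law of $U\diag(x)U^\dagger$, where $U$ is Haar distributed in $U(M)$ and
$x\in\mathbb R^M$ is independent of $U$, with density proportional to
$\Delta(x)^2e^{-\frac N2|x|^2}$.

Let $g_1,\dots,g_K,b_1,\dots,b_K$ be centred real Gaussian variables of
variance $1/N$, independent of one another and of $H$. Give the real space of
pairs $(X,\la)$ the scalar product $\Tr XX'+\sum\la_l\la_l'$. In this space
the random vector $Y=(H,g)$ has density proportional to
$e^{-\frac N2Y\cdot Y}$. Consider the polynomial
\begin{equation}
W(X,\la)=\Delta(\la)\prod_{l=1}^K\det(\la_l-X).
\end{equation}
If $X$ has eigenvalues $x_1,\dots,x_M$, then
\begin{equation}\label{merge}
\Delta(x)\,W(X,\la)=\Delta(x_1,\dots,x_M,\la_1,\dots,\la_K),
\end{equation}
and $W$ is homogeneous of degree $d=\binom{M+K}2-\binom M2$.

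We first show that
\begin{equation}\label{orth}
\av{W(Y)\,q(Y)}=0\qquad\text{for every polynomial $q$ of degree less than $d$.}
\end{equation}
For fixed $U$, the average over $x$ and $g$ is, by (\ref{merge}),
proportional to
\[
\int_{\mathbb R^{M+K}}\Delta(x,g)\,
\Big[\Delta(x)\,q\big(U\diag(x)U^\dagger,g\big)\Big]\,
e^{-\frac N2(|x|^2+|g|^2)}\,dx\,dg .
\]
The bracket is a polynomial in $M+K$ variables of degree less than
$\binom{M+K}2$. In each of its monomials, therefore, two variables have the
same exponent. Exchanging these two variables changes the sign of
$\Delta(x,g)$ and nothing else. Each monomial thus integrates to zero, which
proves (\ref{orth}).

Next we translate the Gaussian by a vector $B=(A,\la)$, with $\la$ real:
\begin{equation}
\av{W(B+Y)}=e^{-\frac N2B\cdot B}\av{W(Y)\,e^{NB\cdot Y}} .
\end{equation}
Expand $e^{NB\cdot Y}$ in powers of $B$. By (\ref{orth}), the right-hand side
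has no terms of degree less than $d$ in $B$. The left-hand side is $W(B)$
plus terms of degree less than $d$. These terms must vanish, so that
\begin{equation}\label{mean}
\av{W(A+H,\la+g)}=W(A,\la).
\end{equation}

Finally, (\ref{mean}) is an identity of polynomials, so we may replace $\la$
by $\la+ib$, with $\la$ complex, and average over $b$. The law of $g_l+ib_l$
is invariant under rotations of the complex plane, so its positive powers
have mean zero. Hence $g+ib$ drops out of the left-hand side, and we obtain
\begin{equation}\label{dual}
\Delta(\la)F_K(\la)=\av{W(A,\la+ib)}
=\av{\Delta(\la+ib)\prod_{l=1}^Kp(\la_l+ib_l)} .
\end{equation}
The integrand is a polynomial times a Gaussian, so Cauchy's theorem allows
the shifts $b_l\to b_l+i\la_l$. They turn (\ref{dual}) into (\ref{main}), and
the proof is complete.

Note that the eigenvalues of $A$ were never assumed to be distinct. Equation
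(\ref{mean}) is equivalent to the statement that $W$ is harmonic. In
eigenvalue coordinates this is the $\beta=2$ case of the differential
identity on which \cite{Desrosiers} relies.

\section{Finite $N$ results}

From now on $l$ runs from $1$ to $K$, the indices $m,n$ run from $0$ to
$K-1$, and $b$ also denotes a single Gaussian variable of variance $1/N$.
Since $\Delta(z)=\det[z_l^m]$ and the $b_l$ are independent, (\ref{dual}) may
be averaged row by row:
\begin{equation}\label{det}
F_K(\la)=\frac{\det[Q_m(\la_l)]}{\Delta(\la)},\qquad
Q_m(\la)=\sqrt{\frac N{2\pi}}\int_{-\infty}^\infty
z^mp(z)\,e^{\frac N2(z-\la)^2}dt,\quad z=c+it .
\end{equation}
Here $Q_m(\la)=\av{(\la+ib)^mp(\la+ib)}$, and the real constant $c$ is
arbitrary. For $A=0$, $Q_m$ is the monic Hermite polynomial $H_{M+m}$, where
$H_j(\la)=\av{(\la+ib)^j}$. For a source with eigenvalues $a_1,\dots,a_M$,
equations (\ref{merge}) and (\ref{dual}) also give
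$\Delta(a)\Delta(\la)F_K=\av{\Delta(a,\la+ib)}$. This is the mixed
determinant of \cite{BH2}, made of the powers $a_i^j$ and the polynomials
$H_j(\la_l)$, $0\le j<M+K$.

To handle coinciding points, take divided differences of the rows. For entire
functions $f_m$, and a circle enclosing all the $x_l$, this gives
\begin{equation}\label{dd}
\frac{\det[f_m(x_l)]}{\Delta(x)}
=\det\left[\frac1{2\pi i}\oint\frac{f_m(z)\,dz}{(z-x_1)\cdots(z-x_l)}\right].
\end{equation}
The ratio is therefore entire, and it equals $\det[f_m^{(n)}(y)]/\kappa_K$
when all the $x_l$ equal $y$. Moreover it converges locally uniformly
whenever the $f_m$ do.

Take $c=0$ in (\ref{det}) and extract $e^{N\la_l^2/2}$ from each row. At
coinciding points, (\ref{dd}) gives the moments for any source as a Hankel
determinant,
\begin{equation}\label{hankel}
\av{\det(\la-X)^K}=\frac{N^{K(K-1)/2}\,e^{KN\la^2/2}}{\kappa_K}\,
\det\Big[\av{b^{m+n}\,p(ib)\,e^{-iN\la b}}\Big].
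\end{equation}

For example, let $A=0$, $\la=0$ and $M$ be even, and replace $K$ by $2K$. The
odd moments of $b$ vanish and $\av{b^{2r}}=(2r-1)!!/N^r$. Up to powers of
$N$, the determinant thus splits into the two factors
$\det[(2r+2m+2n-1)!!]$ of size $K$, with $r=M/2$ and $r=M/2+1$. Once
$(2r+2m-1)!!$ is removed from row $m$, column $n$ is a monic polynomial of
degree $n$ in $2m$. What remains is
$\Delta(0,2,\dots,2K-2)=2^{K(K-1)/2}\kappa_K$. Hence
\begin{equation}
\av{(\det X)^{2K}}=\gamma_K\,\frac{2^{K(K-1)}}{N^{KM}}
\prod_{m=0}^{K-1}(M+2m-1)!!\,(M+2m+1)!!\,,
\end{equation}
which exhibits $\gamma_K$ at finite size, as observed in \cite{BH2}.

Averages of derivatives of characteristic polynomials are obtained by
differentiating (\ref{det}), including its denominator. The formula in
section 6 of \cite{BH2} differentiates the numerator only and does not hold
as stated: for $M=1$ and two first derivatives it gives $2$ instead of $1$.

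\section{Airy kernel}

Let $A=0$ and $M=N-\nu$, with $\nu\ge0$ a fixed integer. Near the edge of the
semi-circle we put
\[
\eps=N^{-1/3},\qquad \la=2+\eps^2x,\qquad z=1+\eps w,\qquad w=1+is .
\]
By column operations we may replace $z^m$ by $(z-1)^m$ in (\ref{det}). The
entries then become
$\sqrt{2\pi N}\,\eps^{m+1}e^{\frac N2(\la-1)^2}f_m(x)$, with
\begin{equation}
f_m(x)=\frac1{2\pi}\int_{-\infty}^\infty
\frac{w^m\,e^{\phi(w)-xw}}{(1+\eps w)^{\nu}}\,ds,\qquad
\phi(w)=N\Big[\log(1+\eps w)-\eps w+\tfrac12\eps^2w^2\Big].
\end{equation}
As $N\to\infty$ we have $\phi(w)\to w^3/3$. Moreover $|1+\eps w|\ge1$ and
$\phi(1)\le\frac13$. Since $\log(1+u)\le u$, we find for $N\ge1$
\begin{equation}
\operatorname{Re}\phi(w)=\phi(1)+\frac N2\left[
\log\Big(1+\frac{\eps^2s^2}{(1+\eps)^2}\Big)-\eps^2s^2\right]
\le\frac13-\frac{2+\eps}{2(1+\eps)^2}\,s^2\le\frac13-\frac38s^2 .
\end{equation}
The Airy function is $\Ai(x)=\frac1{2\pi}\int e^{w^3/3-xw}ds$ on this same
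line. Dominated convergence therefore gives $f_m\to(-1)^m\Ai^{(m)}$, locally
uniformly in $\mathbb C$. Now take $\la_l=2+\eps^2x_l$, so that
$\Delta(\la)=\eps^{K(K-1)}\Delta(x)$. From (\ref{dd}) we obtain
\begin{equation}\label{airy}
\lim_{N\to\infty}
\frac{e^{-\frac N2\sum(\la_l-1)^2}\,F_K(\la)}{(2\pi)^{K/2}N^{K^2/6}}
=\frac{\det[(-1)^m\Ai^{(m)}(x_l)]}{\Delta(x)},
\end{equation}
locally uniformly in $x\in\mathbb C^K$, coinciding points included. In
particular
\begin{equation}
\lim_{N\to\infty}
\frac{e^{-KN/2}\av{\det(2-X)^K}}{(2\pi)^{K/2}N^{K^2/6}}
=\frac{D_K}{\kappa_K},\qquad
D_K=\det\big[(-i)^{m+n}\Ai^{(m+n)}(0)\big].
\end{equation}

The number $D_K$ is the Hankel determinant of the weight $e^{iz^3/3}dz/2\pi$,
denoted $h_0\cdots h_{K-1}$ in \cite{BH2}. With $C_1=\Ai(0)$ and
$C_2=\Ai'(0)$, the equation $\Ai''=x\Ai$ gives $D_1=C_1$, $D_2=C_2^2$ and
$D_3=C_1^3+2C_2^3$, in agreement with the values listed there. The power of
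$N$ in (\ref{airy}) corrects those quoted in \cite{BH2}. For $K=1$ it is the
classical one for Hermite polynomials \cite[\S8.22]{Szego}.

\section{Closure of the gap}

Let $M=N-\nu$ be even, with $\nu$ as before, and let $A$ have the eigenvalues
$1$ and $-1$, each $M/2$ times. Then $p(it)=(-1)^{M/2}(1+t^2)^{M/2}$. This
time we put
\[
\eps=N^{-1/4},\qquad \la=\eps^3x,\qquad z=i\eps s .
\]
The entries of (\ref{det}) are
$(-1)^{M/2}\sqrt{2\pi N}\,\eps^{m+1}e^{\frac N2\la^2}f_m(x)$, with
\begin{equation}
f_m(x)=\frac1{2\pi}\int_{-\infty}^\infty
\frac{(is)^m\,e^{\psi(s)-ixs}}{(1+\eps^2s^2)^{\nu/2}}\,ds,\qquad
\psi(s)=\frac N2\Big[\log(1+\eps^2s^2)-\eps^2s^2\Big].
\end{equation}
Here $\psi(s)\to-s^4/4$ and $N\la^2\to0$. For $u\ge0$ we have
$u-\log(1+u)=\int_0^u\frac{v\,dv}{1+v}\ge\frac{u^2}{2(1+u)}$. Hence, for
$N\ge1$,
\begin{equation}
\psi(s)\le-\frac{s^4}{4(1+s^2)}\le\frac{1-s^2}4 .
\end{equation}
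Dominated convergence gives $f_m\to(-1)^mP^{(m)}$, locally uniformly in
$\mathbb C$, where $P(x)=\frac1{2\pi}\int e^{-s^4/4-ixs}ds$ is the Pearcey
integral. For $\la_l=\eps^3x_l$ we have
$\Delta(\la)=\eps^{3K(K-1)/2}\Delta(x)$, and therefore
\begin{equation}
\lim_{N\to\infty}\frac{(-1)^{KM/2}F_K(\la)}{(2\pi)^{K/2}N^{K^2/4}}
=\frac{\det[(-1)^mP^{(m)}(x_l)]}{\Delta(x)},
\end{equation}
again locally uniformly.

At the origin we need the integrals
$\int s^je^{-s^4/4}ds=2^{(j-1)/2}\Gamma_j$, where
$\Gamma_j=\Gamma(\frac{j+1}4)$ for even $j$ and $\Gamma_j=0$ for odd $j$.
They give
\begin{equation}
\lim_{N\to\infty}\frac{(-1)^{KM/2}\av{\det(-X)^K}}{N^{K^2/4}}
=\frac{2^{K(K-2)/2}}{(2\pi)^{K/2}\kappa_K}\,\det[\Gamma_{m+n}] .
\end{equation}
This is the determinant of gamma-functions found in \cite{BH2}, together with
its normalization.

\section{Bessel kernel}

For $\al>-1$ let
\begin{equation}
f(x)=x^{-\al/2}J_\al(\sqrt x)=\sum_{n\ge0}c_nx^n,\qquad
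c_n=\frac{(-1)^n}{2^{\al+2n}\,n!\,\Gamma(\al+n+1)} .
\end{equation}
The Bessel kernel, divided by $(xy)^{\al/2}$, is
\begin{equation}\label{bessel}
\frac{f(x)\,yf'(y)-xf'(x)\,f(y)}{x-y}=\sum_{n,m\ge0}a_{nm}x^ny^m .
\end{equation}
In \cite{BH2} the normalized $2K$-th moment at a hard edge is represented by
$I_K=\det[a_{nm}]_{0\le n,m<K}$, and the value of this determinant is stated
without derivation.

The coefficients are
\begin{equation}\label{anm}
a_{nm}=\frac{c_nc_m}{4(\al+n+m+1)},
\end{equation}
which is the series form of a known integral representation of the kernel
\cite{TW}. To verify (\ref{anm}), multiply the series with these coefficients
by $x-y$, and use $c_{n-1}=-4n(\al+n)c_n$ with $c_{-1}=0$. For $n+m\ge1$ the
coefficient of $x^ny^m$ is
\[
\frac{c_{n-1}c_m-c_nc_{m-1}}{4(\al+n+m)}=(m-n)\,c_nc_m ,
\]
and the constant term is zero. These are the coefficients of the numerator in
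(\ref{bessel}).

Cauchy's determinant now gives
\begin{equation}
\det\Big[\frac1{\al+n+m+1}\Big]
=\frac{\prod_{n<m}(m-n)^2}{\prod_{n,m}(\al+n+m+1)}
=\prod_{n=0}^{K-1}\frac{n!^2\,\Gamma(\al+n+1)}{\Gamma(\al+n+K+1)} .
\end{equation}
Multiplying by $\prod_{n<K}(c_n^2/4)$, we obtain the formula of \cite{BH2},
\begin{equation}
I_K=4^{-K^2-\al K}\prod_{j=0}^{2K-1}\frac1{\Gamma(\al+j+1)} .
\end{equation}
Both sides are entire in $\al$, so the restriction $\al>-1$ may be dropped.
The values $\al=\frac12$ and $\al=-\frac12$ are the symplectic and orthogonal
cases, with $I_1=1/(3\pi)$ and $I_1=1/\pi$ respectively.

\end{document}
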